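\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title{Ramification Filtrations and the Absolute Anabelian Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Grothendieck predicted that hyperbolic curves over arithmetic fields are
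determined by their \'etale fundamental groups. Over a $p$-adic field $K$, that
is, a finite extension of $\Q_p$, Mochizuki proved this for isomorphisms of
fundamental groups lying over the identity of the absolute Galois group $G_K$
\cite{LocProP}. This condition is not easy to drop, because an isomorphism
between absolute Galois groups of $p$-adic fields need not come from an
isomorphism of fields. The absolute form of the problem (see \cite{AAG2}) reads
as follows.

\begin{conj}\label{Conj}
For hyperbolic curves $X_1/K_1$ and $X_2/K_2$ over $p$-adic fields, the natural
map
\[\Isom(X_1,X_2)\to\Isom(\pi_1(X_1),\pi_1(X_2))/\Inn(\pi_1(X_2)),\]
from isomorphisms of schemes to outer isomorphisms of profinite groups, is a
bijection.
\end{conj}

We give a short proof of the following theorem of Lepage \cite{Lepage}.

\begin{thm}\label{Main}
Conjecture \ref{Conj} holds whenever $X_1$ and $X_2$ satisfy resolution of
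non-singularities (definition \ref{defRNS}).
\end{thm}

The curves may be proper or affine. The hypothesis goes back to work of Tamagawa
\cite{Tamagawa} and was proved for hyperbolic Mumford curves in \cite{RNSMumf}.
Mochizuki and Tsujimura \cite{MT} have since proved it for all hyperbolic curves
over $p$-adic fields, and deduced the conjecture in general. We do not use their
work.

The proofs in \cite{Lepage} and \cite{MT} both show that an isomorphism $\alpha$
of fundamental groups preserves the decomposition groups of closed points, and
then appeal to a criterion of Mochizuki \cite[Cor.~2.9]{AAG2}. To find the closed
points, Lepage rebuilds the whole Berkovich space from the tower of all covers,
and then separates the points of type 1 from those of type 4. For proper curves
one could also reach that criterion through the recently announced $p$-adic
section conjecture \cite{OAI}, whose proof relies on the resolution theorem of
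\cite{MT}.

The proof below uses neither decomposition groups of closed points nor that
criterion, and it works with one finite cover at a time. We show directly that
the isomorphism $\beta:G_{K_1}\to G_{K_2}$ induced by $\alpha$ preserves the
ramification filtration. The reason is that ramification is measured by lengths
in the Berkovich line: for an integer $a$ of a Galois extension, the rays from
the Gauss point to $a$ and to $\sigma a$ separate after a distance
$v(\sigma a-a)$. A finite tree records this number. Resolution of
non-singularities places the tree in the image of the skeleton of a cover of
$X_1$, and $\alpha$ carries it isometrically to $X_2$. There, Ax's lemma yields
an integer $b$ with $v(\beta(\sigma)b-b)=v(\sigma a-a)$. Once the filtration is
preserved, $\beta$ comes from an isomorphism of fields by \cite{LocalFields}, and
we are reduced to the relative theorem.

The anabelian results that we quote are theorems \ref{LogFiber} and
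\ref{Classical}. They are due to Mochizuki, date from 1997--2004, and already
underlie the earlier proofs. The idea of reading lengths on a curve from the log
special fibers of its covers is Lepage's \cite[\S 3]{Lepage}, and proposition
\ref{Graphs} is a version of his computation, proved again here. The plan of
first showing that $\beta$ comes from the fields is Mochizuki's, and it is how
\cite[Cor.~2.9]{AAG2} is proved. The link between the Ax--Tate theorem and Galois
fixed points of the Berkovich line has been studied by Faber and Rumely
\cite{Faber}. What appears to be new is the direct passage from lengths to the
ramification filtration (propositions \ref{Transport} and \ref{Filtration}).

\section{Resolution of Non-Singularities}

All $p$-adic fields are taken inside a fixed algebraic closure $\Qbar$, with
completion $\Cp$. We normalize $v(p)=1$ and $\lvert\cdot\rvert=p^{-v}$. We refer
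to \cite{BPR} for the following standard facts on Berkovich curves.

Let $\bbH$ be the set of points of type 2 or 3 of the Berkovich line over $\Cp$.
These are the points $\eta_{a,r}$ attached to the closed disks of center
$a\in\Qbar$ and radius $r>0$. The set $\bbH$ is a metric tree in which
$d(\eta_{a,r},\eta_{a,s})=\lvert\log_p(r/s)\rvert$, and both $G_{\Q_p}$ and
$\PGL_2(\Qbar)$ act on it by isometries. We write $[x,z)$ for the ray from
$x\in\bbH$ to $z\in\bbP^1(\Qbar)$, and $o=\eta_{0,1}$ for the Gauss point.

Let $X$ be a hyperbolic curve over a $p$-adic field $K$, and let
$\overline X^{\an}$ be the Berkovich space of the smooth compactification of
$X_{\Cp}$. An arc of points of type 2 or 3 in $\overline X^{\an}$ has a canonical
length. Inside an open disk or annulus it is the length in $\bbH$, computed with
any coordinate.

Stable models will always be those of the compactified curve marked by its cusps.
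Let $\spec$ be the specialization map from $\overline X^{\an}$ to the geometric
special fiber of the stable model, and let $V(X)$ be the finite set of preimages
of the generic points. The connected components of
$\overline X^{\an}\setminus V(X)$ are the fibers $\spec^{-1}(z)$ over closed
points. Such a fiber is an open disk if $z$ is smooth, and an open annulus if $z$
is a node. The union $S(X)$ of $V(X)$ and of the skeleta of these annuli is a
compact connected metric graph. It realizes the dual graph of the special fiber,
and a node with equation $tu=c$ gives an edge of length $v(c)$.

We say that $X$ is \emph{split} if it has stable reduction over $K$, and the
cusps, the components of the special fiber, the nodes and their branches are all
rational. This holds after a finite extension of $K$. If $X$ is split and $z$ is
a rational point of the special fiber, the completed local ring of the model at
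$z$ is $O_K[[t]]$ or $O_K[[t,u]]/(tu-c)$. The function $t$ then identifies
$\spec^{-1}(z)$, $G_K$-equivariantly, with the open unit disk or with an annulus
in it.

\begin{dfn}[{\cite[Def.~2.1]{RNSMumf}}]\label{defRNS}
The curve $X$ satisfies \emph{resolution of non-singularities} if each point of
type 2 of $\overline X^{\an}$ is the image of a point of $V(Z)$ for some
connected finite \'etale cover $Z$ of $X_{\Cp}$.
\end{dfn}

Write $\Pi=\pi_1(X)$ and $\Delta=\pi_1(X_{\Qbar})$, so that $\Pi/\Delta=G_K$. An
open normal subgroup $H\subset\Pi$ defines a Galois cover $Y\to X$, which we view
as a curve over its field of constants $M$. The group $\Pi$ acts on
$Y\otimes_M\Qbar$, which is the quotient of the universal cover by $H\cap\Delta$.
Hence it acts on $\overline Y^{\an}$ and on $S(Y)$, and the projection
$f:\overline Y^{\an}\to\overline X^{\an}$ is the quotient by $\Delta$. We set
\[\Sigma_H=f(S(Y))=S(Y)/\Delta\subset\overline X^{\an}.\]
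This is a $G_K$-stable compact connected graph, made of points of type 2 or 3. It
depends only on $H\cap\Delta$.

\begin{prop}\label{Resolve}
If $X$ satisfies resolution of non-singularities, every finite set of points of
type 2 of $\overline X^{\an}$ is contained in some $\Sigma_H$.
\end{prop}
\begin{proof}
Choose a cover $Z$ as in definition \ref{defRNS} for each of the points. These
covers are defined over $\Qbar$, so for $H$ small enough $Y\otimes_M\Qbar$ is a
Galois cover of each of them. The quotient of the stable model of $Y$ by the
Galois group over $Z$ is a semistable marked model of $Z$
\cite[Prop.~10.3.48]{Liu}, so it dominates the stable model of $Z$. Thus $V(Z)$
lies in the image of $V(Y)$.
\end{proof}

\section{Transport of finite trees}

From now on $X_1/K_1$ and $X_2/K_2$ are hyperbolic curves over $p$-adic fields,
and $\alpha:\Pi_1\to\Pi_2$ is an isomorphism between their fundamental groups.

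\begin{thm}[{\cite[Lem.~1.3.8, Prop.~1.2.1, Thm.~2.7]{HypCurve}}]\label{LogFiber}
\leavevmode
\begin{enumerate}
\item One has $\alpha(\Delta_1)=\Delta_2$, so that $\alpha$ induces an
isomorphism $\beta:G_{K_1}\to G_{K_2}$.
\item Two $p$-adic fields with isomorphic absolute Galois groups have the same
ramification index over $\Q_p$.
\item If $X_1$ and $X_2$ are split, $\alpha$ induces an isomorphism between the
special fibers of their stable models, with their natural log structures. This is
functorial: it is compatible with composition, and when $\alpha$ comes from an
isomorphism of schemes, it is the reduction of that isomorphism.
\end{enumerate}
\end{thm}

\begin{prop}\label{Graphs}
Let $H_1\subset\Pi_1$ be open and normal, and let $H_2=\alpha(H_1)$. There is a
$\beta$-equivariant homeomorphism $\psi:\Sigma_{H_1}\to\Sigma_{H_2}$ that
preserves the lengths of arcs.
\end{prop}
\begin{proof}
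Let $Y_i/M_i$ be the corresponding covers. Shrinking $H_i$ without changing
$H_i\cap\Delta_i$, we may assume that both are split. Theorem \ref{LogFiber},
applied to $H_1\to H_2$, gives an isomorphism between their log special fibers.
By functoriality it is equivariant for the deck groups $\Pi_i/H_i$, since these
act on $H_i$ by conjugation.

Consider a node of equation $tu=\varpi^n$, with $\varpi$ a uniformizer of $M_i$.
Its characteristic monoid $\langle t,u,\varpi\mid t+u=n\varpi\rangle$ determines
$n$, as the index of the lattice spanned by the two extremal generators $t,u$.
The length of the corresponding edge is $n/e(M_i/\Q_p)$, and
$e(M_1/\Q_p)=e(M_2/\Q_p)$. We therefore get an $\alpha$-equivariant isometry
$S(Y_1)\to S(Y_2)$. Dividing by $\Delta_i$ gives a $\beta$-equivariant
homeomorphism $\psi$.

To compare lengths in the quotients, drop the index $i$ and cut each edge of
$S(Y)$ at its midpoint. An open half-edge $\epsilon$ is the skeleton of an
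annulus $A=\{r<\lvert t\rvert<1\}$, whose translates under $\Delta$ are equal or
disjoint. Let $I$ be the stabilizer of $\epsilon$ in $\Delta/(H\cap\Delta)$ and
let $k$ be its order. As $I$ preserves the orientation of $\epsilon$, we have
$\lvert g^*t\rvert=\lvert t\rvert$ on $A$ for $g\in I$. So the invariant function
$s=\prod_{g\in I}g^*t$ is a finite map of degree $k$ from $A$ onto
$\{r^k<\lvert s\rvert<1\}$, and it identifies $f(A)=A/I$ with this annulus. Hence
$f$ multiplies lengths on $\epsilon$ by $k$. By equivariance, corresponding
half-edges of $S(Y_1)$ and $S(Y_2)$ have the same $k$.
\end{proof}

\begin{dfn}
A \emph{finite $K$-tree} is a $G_K$-stable subset of $\bbH$ that is the convex
hull of finitely many points of type 2. An isomorphism
$\beta:G_{K_1}\to G_{K_2}$ \emph{transports trees} if every finite $K_1$-tree $T$
has an isometric embedding $\phi:T\to\bbH$ such that $\phi(gx)=\beta(g)\phi(x)$
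for all $g\in G_{K_1}$ and $x\in T$.
\end{dfn}

\begin{prop}\label{Transport}
Assume that $X_1$ and $X_2$ are split, that the special fiber of $X_1$ has a
smooth rational point, and that $X_1$ satisfies resolution of non-singularities.
Then $\beta$ transports trees.
\end{prop}
\begin{proof}
The smooth rational point gives an open subset $B\subset\overline X_1^{\an}$,
which we identify $G_{K_1}$-equivariantly with the open unit disk. Let $T$ be a
finite $K_1$-tree and let $m$ be the cardinality of $V(X_2)$. For $N$ large, the
maps
\[t\mapsto p^j+p^Nt\qquad(1\leq j\leq m+1)\]
send $T$ isometrically and equivariantly onto pairwise disjoint trees
$T_j\subset B$.

By proposition \ref{Resolve}, some $\Sigma_{H_1}$ contains finite sets of points
of type 2 spanning all the $T_j$. The closure of $B$ is a tree attached to the
rest of the curve at a single point, so two points of $B$ are joined by only one
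arc in $\overline X_1^{\an}$. Since $\Sigma_{H_1}$ is arcwise connected, it
contains every $T_j$.

Let $\psi$ be as in proposition \ref{Graphs}. The $m+1$ sets $\psi(T_j)$ are
pairwise disjoint, so one of them avoids $V(X_2)$. Being connected and
$G_{K_2}$-stable, it lies in $\spec^{-1}(z)$ for a closed point $z$ that is
Galois invariant, hence rational. This disk or annulus embeds
$G_{K_2}$-equivariantly in the line. The composite
$T\to T_j\to\psi(T_j)\to\bbH$ is equivariant and injective, and it sends arcs to
arcs of the same length. As $\bbH$ is a tree, it is an isometric embedding.
\end{proof}

\section{The ramification filtration}

We will use Ax's lemma \cite[Prop.~1]{Ax}: if $L$ is a $p$-adic field and
$a\in\Qbar$ satisfies $\lvert ga-a\rvert\leq r$ for all $g\in G_L$, then there is
$b\in L$ with $\lvert a-b\rvert\leq p^{p/(p-1)^2}r\leq p^2r$.

\begin{prop}\label{Rays}
Let $x,y\in\bbH$, with $y$ fixed by $G_L$. There is $z\in\bbP^1(L)$ such that
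$[x,z)$ contains every point of $[x,y]$ at distance at least $2$ from $y$.
\end{prop}
\begin{proof}
Write $y=\eta_{a,r}$. Then $\lvert ga-a\rvert\leq r$ for all $g\in G_L$, and Ax's
lemma gives $b\in L$ with $\eta_{a,p^2r}=\eta_{b,p^2r}$. This point is at
distance $2$ from $y$. It lies on the line from $b$ to $\infty$, hence on $[x,b)$
or on $[x,\infty)$. That ray cannot leave $[x,y]$ at a distance greater than $2$
from $y$.
\end{proof}

\begin{prop}\label{Filtration}
Let $\beta:G_{K_1}\to G_{K_2}$ be an isomorphism such that $\beta$ and
$\beta^{-1}$ transport trees. Then $\beta$ preserves the ramification filtration
in the upper numbering.
\end{prop}
\begin{proof}
Let $L_1/K_1$ be a finite Galois extension, and let $L_2/K_2$ correspond to it
under $\beta$. For $\sigma\neq1$ in $\Gal(L_j/K_j)$, set
\[i_j(\sigma)=\min_{a\in O_{L_j}}v(\sigma a-a).\]
We claim that $i_2(\beta(\sigma))\leq i_1(\sigma)$ for every $\sigma\neq1$ in
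$\Gal(L_1/K_1)$.

Choose $a\in O_{L_1}$ with $v(\sigma a-a)=i_1(\sigma)$, and an integer
$R>i_1(\sigma)$. For $z$ in the finite set $\{0,1,\infty\}\cup G_{K_1}a$, let
$I_z\subset J_z$ be the initial segments of $[o,z)$ of lengths $R$ and $R+2$. The
union $T$ of the $J_z$ is a finite $K_1$-tree. Let $\phi:T\to\bbH$ be a
$\beta$-equivariant isometric embedding.

The segments $\phi(J_0)$, $\phi(J_1)$, $\phi(J_\infty)$ are fixed pointwise by
$G_{K_2}$, and $\phi(J_a)$ is fixed pointwise by $G_{L_2}$. By proposition
\ref{Rays}, the segments $\phi(I_0)$, $\phi(I_1)$, $\phi(I_\infty)$, $\phi(I_a)$
are initial segments of the rays from $\phi(o)$ to some points
\[z_0,z_1,z_\infty\in\bbP^1(K_2)\quad\text{and}\quad b\in\bbP^1(L_2).\]
The first three rays leave $\phi(o)$ in different directions. So $z_0$, $z_1$,
$z_\infty$ are distinct, and $\phi(o)$ is the center of the tripod they span.
After composing $\phi$ with an element of $\PGL_2(K_2)$, we may assume that they
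are $0,1,\infty$, and then $\phi(o)=o$. Since $I_a\cap I_\infty=\{o\}$, the rays
$[o,b)$ and $[o,\infty)$ meet only at $o$. This means that $b\in O_{L_2}$.

By equivariance, $\phi(I_{\sigma a})$ is an initial segment of
$[o,\beta(\sigma)b)$. Now for $c,c'\in\Qbar$ of absolute value at most $1$, the
common part of $[o,c)$ and $[o,c')$ has length $v(c-c')$. The segments $I_a$ and
$I_{\sigma a}$ thus separate at distance $v(\sigma a-a)<R$ from $o$, and so do
their images under $\phi$. Therefore
\[v(\beta(\sigma)b-b)=v(\sigma a-a)=i_1(\sigma),\]
which proves the claim.

The same argument for $\beta^{-1}$ gives $i_2\circ\beta=i_1$. The $n$th
ramification group of $L_j/K_j$ in the lower numbering consists of $1$ and of the
$\sigma$ with $e(L_j/\Q_p)\,i_j(\sigma)\geq n+1$. Since
$e(L_1/\Q_p)=e(L_2/\Q_p)$, the isomorphism $\Gal(L_1/K_1)\to\Gal(L_2/K_2)$
preserves the lower numbering. It then preserves the upper numbering, which the
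lower one determines \cite[IV, \S 3]{Serre}. We conclude by passing to the limit
over $L_1$.
\end{proof}

\section{Reconstruction of the curve}

It remains to apply the following results of Mochizuki.

\begin{thm}\label{Classical}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Thm.~4.2]{LocalFields})} The isomorphisms of
$\Q_p$-algebras $K_1\to K_2$ correspond bijectively to the outer isomorphisms
$G_{K_1}\to G_{K_2}$ that preserve the ramification filtration in the upper
numbering. In particular, every isomorphism preserving this filtration is
conjugation by an element of $G_{\Q_p}$.
\item \textup{(\cite[Thm.~1.1.1]{HypCurve})} Every open subgroup of $G_{\Q_p}$
has trivial centralizer in $G_{\Q_p}$.
\item \textup{(\cite[Thm.~A]{LocProP}, \cite[Thm.~1.3.4]{HypCurve})} If
$K_1=K_2=K$, the natural map
$\Isom_K(X_1,X_2)\to\Isom_{G_K}(\Pi_1,\Pi_2)/\Inn(\Delta_2)$ is a bijection.
\end{enumerate}
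\end{thm}

\begin{proof}[Proof of theorem \ref{Main}]
We begin with surjectivity. Let $\alpha:\Pi_1\to\Pi_2$ be an isomorphism,
inducing $\beta:G_{K_1}\to G_{K_2}$. Choose finite Galois extensions $K_i'/K_i$,
corresponding under $\beta$, over which both curves are split and have a smooth
rational point in their special fibers. Proposition \ref{Transport}, applied over
these fields to $\alpha$ and to $\alpha^{-1}$, shows that the restriction
$G_{K_1'}\to G_{K_2'}$ of $\beta$ and its inverse transport trees. By proposition
\ref{Filtration} and theorem \ref{Classical}(1), this restriction is conjugation
by some $\tau\in G_{\Q_p}$.

For $g\in G_{K_1}$, the element $g^{-1}\tau^{-1}\beta(g)\tau$ centralizes the
normal subgroup $G_{K_1'}$ of $G_{K_1}$, so it is trivial by theorem
\ref{Classical}(2). Thus $\beta$ itself is conjugation by $\tau$, and
$\tau(K_1)=K_2$. If we regard the scheme $X_1$ as a curve over $K_2$ through
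$\tau$, then $\alpha$ lies over the identity of $G_{K_2}$. By theorem
\ref{Classical}(3), it comes from an isomorphism $X_1\to X_2$.

For injectivity, let $u$ be an automorphism of the scheme $X_1$ that induces an
inner automorphism of $\Pi_1$. The field $K_1$ is the largest subfield of
$\mathcal O(X_1)$, because a nonconstant function takes some integer value. So
$u$ induces an automorphism of $K_1$, which is $\Q_p$-linear like every
automorphism of a $p$-adic field. Its outer action on $G_{K_1}$ is trivial, so it
is the identity by theorem \ref{Classical}(1). Hence $u$ induces an automorphism
of $\Pi_1$ over $G_{K_1}$, and this is conjugation by some $\gamma\in\Pi_1$. The
image of $\gamma$ in $G_{K_1}$ is central, hence trivial. So $\gamma\in\Delta_1$,
and $u$ is the identity by theorem \ref{Classical}(3).
\end{proof}

\end{document}
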